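\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\C{\mathbb{C}}
\newcommand\K{\mathbb{K}}
\newcommand\PP{\mathbb{P}}

\title{The factorization of Schur-type Pfaffians\\ and an exceptional elliptic identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the skew-symmetric kernels on a compact Riemann surface which depend polynomially on a free parameter, and whose Pfaffians factor as polynomials in that parameter. Two families occur. The first is Okada's generalization of Schur's Pfaffian. The second is built from Frobenius' kernel, and leads to a new elliptic Pfaffian identity with $2n$ free parameters.
\end{abstract}

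\section{Introduction}

Let $[x]=\sigma(x)$ be the Weierstrass sigma function, with period lattice $\Lambda$, and let $e_1,e_2,e_3$ be the roots of the cubic attached to $\wp$. For $r=1,2,3$, let $[x]_r$ be the even entire function determined by
$$
[x]_r^2=[x]^2(\wp(x)-e_r),\qquad [0]_r=1.
$$
We allow the roots to coincide. Up to scaling and a common factor $e^{cx^2}$, there are then three cases:
\begin{itemize}
\item[(a)] (elliptic) the $e_r$ are distinct;
\item[(b)] (trigonometric) $[x]=\sinh x$, one $[x]_r$ is $\cosh x$, and the other two are $1$;
\item[(c)] (rational) $[x]=x$ and $[x]_r=1$.
\end{itemize}

Frobenius \cite{F} proved that
\begin{equation}\label{frob}
\det\left(\frac{[u+x_i-y_j]}{[x_i-y_j]}\right)_{1\le i,j\le p}
=(-1)^{\binom p2}[u]^{p-1}\Bigl[u+\sum_i(x_i-y_i)\Bigr]
\frac{\prod_{i<j}[x_i-x_j][y_i-y_j]}{\prod_{i,j}[x_i-y_j]}.
\end{equation}
Okada \cite{O2} found a Pfaffian companion, which degenerates to Schur's evaluation of $\Pf((x_j-x_i)/(x_j+x_i))$:
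\begin{equation}\label{okada}
\Pf\left(\frac{[x_j-x_i][z+x_i+x_j][w+x_i+x_j]}{[x_j+x_i][z][w]}\right)
=\frac{[z+\sum x_i][w+\sum x_i]}{[z][w]}\prod_{i<j}\frac{[x_j-x_i]}{[x_j+x_i]}.
\end{equation}
Here and below $1\le i,j\le 2n$ in a Pfaffian. For applications of elliptic Pfaffians, see \cite{Ra}, \cite{Ro1}, \cite{Ro2}.

Behind (\ref{okada}) lies an identity with free parameters \cite[Theorem~4.7]{O1}:
\begin{equation}\label{vand}
\Pf\left(\frac{(a_j-a_i)(b_j-b_i)}{x_j-x_i}\right)=\frac{V(x;a)\,V(x;b)}{\prod_{i<j}(x_j-x_i)},
\end{equation}
where $V(x;a)$ is the determinant with rows $(1,x_i,\dots,x_i^{n-1},a_i,a_ix_i,\dots,a_ix_i^{n-1})$. Indeed, by the Riemann relation, $[x_j-x_i][z+x_i+x_j]$ is a $2\times2$ determinant for every $z$. So the matrix in (\ref{okada}) has the shape of that in (\ref{vand}), up to scaling rows and columns. Related formulae are due to Sundquist \cite{Su} and to Ishikawa, Okada, Tagawa and Zeng \cite{IOTZ}.

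One would like to know whether (\ref{vand}) is the only mechanism that makes a Pfaffian with free parameters factor. Our first result shows that it is not. Put
$$
E(x,a;y,b)=\frac{a^2[u+x-y]-2ab\,[u][x-y]_1+b^2[u-x+y]}{[x-y]},
$$
$$
F_1(x)=[x][x]_1,\qquad F_2(x)=[x]_2[x]_3,
$$
and write $x_I=\sum_{i\in I}x_i$.

\begin{theorem}\label{thm:id}
For complex variables $x_1,\dots,x_{2n}$, $a_1,\dots,a_{2n}$ and $u$,
\begin{equation}\label{main}
\Pf\bigl(E(x_i,a_i;x_j,a_j)\bigr)=2[u]^{n-1}\prod_{i<j}[x_i-x_j]\cdot S_1S_2,
\end{equation}
where
$$
S_r=\sum_{\substack{I\subset\{1,\dots,2n\}\\ |I|=n}}
\frac{\prod_{i\in I}a_i}{\prod_{i\in I,\,j\notin I}[x_i-x_j]}\,
F_r\!\left(\frac{u+x_I-x_{I^c}}2\right).
$$
\end{theorem}

Our main result is that there is no third mechanism. Let $Y$ be a compact connected Riemann surface. Let $A(z,z')$, where $z=(x,a)$ and $z'=(y,b)$, be a skew-symmetric polynomial in $a,b$ of any degree, with coefficients meromorphic on $Y\times Y$. We exclude trivialities by two assumptions:
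\begin{itemize}
\item[(i)] $A$ has infinite rank, that is, it is not a finite sum of products $f(z)g(z')$. Equivalently, none of its Pfaffians vanishes identically.
\item[(ii)] $A$ has no factor $g(x,a)$ of positive degree in $a$.
\end{itemize}
Write $P_n=P(z_1,\dots,z_{2n})=\Pf(A(z_i,z_j))$. For a sequence $R$ of even length, the \emph{Schur complement}
$$
A_R(z,z')=P(R,z,z')/P(R)
$$
is again a kernel, and its Pfaffians are $P(R,\,\cdot\,)/P(R)$ (see \cite{Kn}). We shall see that $A$ is a limit of the kernels $A_R$.

\begin{theorem}\label{thm:class}
Suppose that, for infinitely many $n$, the Pfaffian $P_n$ is reducible as a polynomial in $a_1$, over the field generated by $a_2,\dots,a_{2n}$ and the meromorphic functions on $Y^{2n}$. Then one of the following holds.
\begin{itemize}
\item[(I)] There are meromorphic functions $\lambda$ on $Y$ and $g,\alpha,\beta$ on $Y\times\PP^1$ such that
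$$
A(z,z')=g(z)g(z')\,\frac{(\alpha(z)-\alpha(z'))(\beta(z)-\beta(z'))}{\lambda(x)-\lambda(y)}.
$$
\item[(II)] For general $R$ of any sufficiently large even length, there is a disc in $Y$, with a coordinate $\xi$, over which
$$
A_R(z,z')=g(z)g(z')\,E\bigl(\xi(x),\alpha(z);\xi(y),\alpha(z')\bigr)
$$
for some $u$ and $e_1,e_2,e_3$. Here $g$ and $\alpha$ are rational in $a$, with coefficients meromorphic on the disc.
\end{itemize}
\end{theorem}

Both cases occur, by (\ref{vand}) and (\ref{main}). For the second, take $Y=\C/2\Lambda$ and $h(x)=[x]/[x+u]$, and put $A=E(x,h(x)a;y,h(y)b)/h(x)h(y)$. This kernel is not of type (I), because its poles identify $Y$ to a curve of genus one. The theorem shows in particular that curves of higher genus produce no further identities of this kind. It does not cover identities without a free parameter, or those in which only one factor involves the parameter.

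We know of no earlier classification of this sort. Knuth \cite{Kn} studied kernels whose Pfaffians equal the product of their entries, and the closest geometric analogue of case (I) is Mumford's decomposition of hyperelliptic Prym varieties \cite{M}. Theorem~\ref{thm:id} was suggested by the description of $SU(2)$ at level two by three free fermions \cite{ZF}, although its proof uses only classical identities.

Sections 2 and 3 contain the proofs of Theorems \ref{thm:id} and \ref{thm:class}. In Sections 4 and 5 we rewrite the rational case and a trigonometric case of (\ref{main}) in terms of the determinants $V$.

\section{Proof of Theorem~\ref{thm:id}}

By continuity we may work in the elliptic case. We need the classical addition formula
\begin{equation}\label{add}
[x+y][x-y]_1=F_1(x)F_2(y)+F_2(x)F_1(y).
\end{equation}
(The three terms are theta functions of order two in $x$ with the same multipliers, and the two sides agree at $x=0$ and $x=-y$.) We also need (\ref{frob}) with $u$ a half-period:
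\begin{equation}\label{half}
\det\left(\frac{[x_i-y_j]_1}{[x_i-y_j]}\right)_{1\le i,j\le p}
=(-1)^{\binom p2}\Bigl[\sum_i(x_i-y_i)\Bigr]_1
\frac{\prod_{i<j}[x_i-x_j][y_i-y_j]}{\prod_{i,j}[x_i-y_j]}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Both sides of (\ref{main}) are homogeneous of degree $2n$ in the $a_i$, and of degree at most two in each. So every monomial has the form $\prod_{i\in I}a_i^2\prod_{i\in L}a_i$, where $I\sqcup L\sqcup J=\{1,\dots,2n\}$, $|I|=|J|=p$, $|L|=2m$ and $p+m=n$. Both sides are alternating in the pairs $(x_i,a_i)$, so we may assume $I<L<J$. We put
$$
\Delta_I=\prod_{i<j\in I}[x_i-x_j],\qquad
(I|J)=\prod_{i\in I,\,j\in J}[x_i-x_j],\qquad
M_{ij}=\frac{[x_i-x_j]_1}{[x_i-x_j]}.
$$

On the left, the monomial comes from the matchings which pair $I$ with $J$ and $L$ with itself. By (\ref{frob}), its coefficient is
\begin{equation}\label{left}
[u]^{p-1}[u+x_I-x_J]\,\frac{\Delta_I\Delta_J}{(I|J)}\cdot(-2[u])^m\Pf M_L.
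\end{equation}

On the right, it comes from the sets $I\cup L_1$ in $S_1$ and $I\cup L_2$ in $S_2$, where $L=L_1\sqcup L_2$ and $|L_1|=m$. With $v=(u+x_I-x_J)/2$ and $\tau=(x_{L_1}-x_{L_2})/2$, the coefficient is
$$
2[u]^{n-1}\frac{\Delta_I\Delta_J}{(I|J)}\sum_{L_1}
\frac{\Delta_L\,F_1(v+\tau)F_2(v-\tau)}{(L_1|L_2)(L_2|L_1)}.
$$
We average over the exchange of $L_1$ and $L_2$. By (\ref{add}), this replaces $2F_1(v+\tau)F_2(v-\tau)$ by $[2v][2\tau]_1$. Let $\varepsilon$ be the sign of the shuffle $(L_1,L_2)$. Then (\ref{half}) gives
$$
\sum_{L_1}\frac{\Delta_L\,[x_{L_1}-x_{L_2}]_1}{(L_1|L_2)(L_2|L_1)}
=(-1)^m\sum_{L_1}\varepsilon\,(-1)^{\binom m2}\det M_{L_1,L_2}
=(-2)^m\Pf M_L,
$$
because each matching of $L$ occurs in $2^m$ of the determinants. Thus the coefficient on the right is also (\ref{left}).
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}

The idea is to attach a small graph to the factors of one row of $A$. Bertini's theorem leaves three possibilities for this graph, and each of them determines the kernel.

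Let $X=Y\times\PP^1$, and let $\K$ be the field of meromorphic functions on $Y$. We call $x$ the \emph{site} of $z=(x,a)$. Let $d$ be the degree of $A$ in $a$. We regard polynomials of degree at most $d$ in $\K[a]$ as binary forms of degree $d$. Their irreducible factors correspond to \emph{horizontal} curves in $X$, that is, irreducible curves which map onto $Y$. ``General'' means outside a countable union of proper subvarieties.

The \emph{type} of a form is the list of degrees and multiplicities of its irreducible factors. When an algebraic family of forms is specialized, the zero divisors converge, so factors can only split or merge. Hence two types which specialize to each other are equal.

We use the theorems of Bertini and Stein in the following form (see \cite[\S3.3]{L}). If a linear system on $X$ has two-dimensional image, the moving part of its general member is reduced and irreducible. A rational map with one-dimensional image factors through a map to a curve with irreducible general fibres. If these fibres are horizontal, the curve is dominated by $\{x\}\times\PP^1$. The latter map is then a function $\varphi=\varphi_1/\varphi_0\in\K(a)$, which we call a \emph{pencil}.

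For a sequence $T$ of odd length we put $s_T=P(\,\cdot\,,T)$. Thus $s_t=A(\,\cdot\,,t)$. If $A(z_p,z_q)=0$ for $1\le p,q\le r$, then
\begin{equation}\label{iso}
P(z_1,\dots,z_r,w_1,\dots,w_r)=\pm\det\bigl(s_{z_p}(w_q)\bigr).
\end{equation}

By (i), $A$ has a pole along a curve in $Y\times Y$ which projects onto both factors. When the sites of $z,z'$ tend to a general point of this curve,
\begin{equation}\label{res}
P(z,z',S)/A(z,z')\longrightarrow P(S).
\end{equation}
So a factorization of $P_{n+1}$ yields one of $P_n$ with the same degrees, and \emph{every} $P_n$ is reducible. Moreover, $A_R$ is a limit of Schur complements with two more points. In particular $A$ is a limit of general $A_R$, which therefore satisfy (ii). They satisfy (i) because $A_R-A$ has finite rank.

For general $t$, write
$$
s=s_t=\prod_i g_i^{m_i},
$$
and let $C_i=C_i(t)$ be the horizontal curve $g_i=0$. We define a \emph{graph}, with loops allowed, by declaring $i\sim j$ if $A$ does not vanish identically on $C_i\times C_j$. Let $N(i)$ be the set of neighbours of $i$. A factor of $A$ is \emph{one-sided} if it has positive degree in $a$ and degree zero in $b$.

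Consider these data for general $A_R$. By (\ref{res}), the type for $|R|+2$ specializes to the type for $|R|$. When the types agree, every edge present for $|R|$ is present for $|R|+2$. A one-sided factor for $|R|+2$ gives one for $|R|$. Hence the type, the graph and the existence of a one-sided factor do not depend on $|R|$ when $|R|$ is large.

\emph{Until the end of Lemma~\ref{lem:ell}, we replace $A$ by such an $A_R$.} All general Schur complements of $A$ then have the same data as $A$. In particular, a general $s_T$ has the same type as $s$.

\begin{lemma}\label{lem:span}
As $z$ runs over an infinite subset of $C_i$, the forms $s_z$ span an infinite-dimensional space over $\C$. A general point of $C_i$ is a general point of $X$.
\end{lemma}

\begin{proof}
If the span is finite-dimensional on an infinite subset of a horizontal curve, it is so on the whole curve. There are at most $d$ such curves. Otherwise we would have $d+1$ of their points over a general site, and Lagrange interpolation would contradict (i). By (ii), a given horizontal curve is a zero of $s_t$ only for $t$ in a proper subvariety. Both statements follow.
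\end{proof}

\begin{lemma}\label{lem:graph}
Let $z\in C_i$ be general.
\begin{itemize}
\item[(1)] If $N(i)$ is empty, then $s_z\in\K s$. Otherwise
$$
s=h\,\Psi(\varphi_0,\varphi_1),\qquad s_z=h\,\Psi'(\varphi_0,\varphi_1),
$$
where $\varphi$ is a pencil, $h$ is a form, and $\Psi,\Psi'$ are coprime binary forms over $\C$ of degree $|N(i)|$. The linear factors of $\Psi$ give exactly the $g_j$ with $j\in N(i)$, and $m_j=1$ for these $j$.
\item[(2)] We have $|N(i)|\le2$.
\item[(3)] If $i\not\sim j$, where $i=j$ is allowed, then $|N(i)\cup N(j)|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By (\ref{iso}) with $r=2$, a general $\C$-linear combination of $s$ and $s_z$ is a specialization of $s_T$. It specializes in turn to $s$, so it has the type of $s$.

If $s_z/s\in\K$, then $N(i)$ is empty. Otherwise, factoring $s_z/s$ through a pencil gives the stated expressions, with $\Psi,\Psi'$ of some degree $e\ge1$. A general combination is then $h$ times $e$ distinct irreducible forms prime to $h$. The same must be true of $s$. The $e$ factors so obtained are precisely those $g_j$ which do not divide $s_z$.

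(2) Suppose $e\ge3$. Normalize $\varphi$ to take the values $0,\infty,1$ on three of the curves $C_j$, $j\in N(i)$. This determines $\varphi$ independently of $z$. Then $s_z/s=\Psi'/\Psi$ lies in a fixed finite-dimensional space, contrary to Lemma~\ref{lem:span}.

(3) Take a general $z'\in C_j$. The forms $s,s_z,s_{z'}$ are linearly independent by Lemma~\ref{lem:span}. By (\ref{iso}) with $r=3$, their general combination again has the type of $s$. After removing their common factor, it therefore has $|N(i)\cup N(j)|$ irreducible factors.

Suppose this number is at least two, and say $N(i)\ne\emptyset$. By Bertini's theorem, $s_{z'}/s$ is a rational function of the pencil $\varphi$ attached to $z$. Its poles have bounded order and lie among the values of $\varphi$ on the curves $C_l$. For fixed $z$, this confines $s_{z'}$ to a finite-dimensional space, contrary to Lemma~\ref{lem:span}.
\end{proof}

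For a function $k$ on $Y\times Y$ we write $k_{pq}=k(x_p,x_q)$. We shall twice meet the relation
\begin{equation}\label{pluck}
\frac1{k_{12}k_{34}}-\frac1{k_{13}k_{24}}+\frac1{k_{14}k_{23}}=0.
\end{equation}
Fixing $x_3$ and $x_4$, we see that it forces $k(x,y)=g(x)g(y)/(\lambda(x)-\lambda(y))$.

\begin{lemma}\label{lem:isolated}
If the graph has an isolated vertex, then $A$ is of type (I) with $\alpha=\beta$.
\end{lemma}

\begin{proof}
Let $l$ be isolated. The map $t\mapsto s_t\bmod\K^\times$ is non-constant, and takes the same value at $t$ and on $C_l(t)$. So its image is a rational curve, with a coordinate $\nu\in\K(a)$. The horizontal zeros of $s_t$ depend only on $\nu(t)$, and by skew-symmetry the same holds in the other variable. Hence
$$
A(z,z')=k(x,y)\,\Phi(\nu(z),\nu(z')),
$$
where $\Phi$ is a bihomogeneous form over $\C$, evaluated at the numerator and denominator of $\nu$. It vanishes on the diagonal. By (i), $k$ has a polar curve which projects onto both factors.

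\smallskip
\emph{The graph has no edges.} Suppose that $N(i)\neq\emptyset$. Take general points $z_0\in C_i$ and $w\in X$, and put
$$
s'=s_{z_0},\qquad T=(t,z_0,w),\qquad r=s(w)s'-s'(w)s=\pm s_T.
$$
For a general triple $T$ there is an isolated vertex. So, over a general site $x$, the form $s_T$ has a zero $z$ such that $P(T,z,v,v')/s_T(v)s_T(v')$ depends only on the sites of $v$ and $v'$. This property passes to our special $T$.

Since $r(z)=0$, we can write $(s(z),s'(z))=\theta\,(s(w),s'(w))$. Subtract $\theta$ times the row and column of $w$ from those of $z$, and expand. We find that $P(T,z,v,v')$ is a nonzero constant times $r(v)f(v')-f(v)r(v')$, where
$$
f=s_z-\theta s_w-cs'\qquad(c\in\C).
$$
Hence $f\in\K r$.

Let $v=w$ if $\theta\ne0$, and $v=z$ if $\theta=0$. Choose a pole $p\in Y$ of $s_v$. The other terms of $f$ are finite at $p$, and $r$ is finite and nonzero there. So $\Phi(\,\cdot\,,\nu(v))$ is proportional to
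$$
s(w)\,k(p,x_{z_0})\,\Phi(\,\cdot\,,\nu(z_0))-s'(w)\,k(p,x_t)\,\Phi(\,\cdot\,,\nu(t)),
$$
where $x_{z_0}$ and $x_t$ are the sites of $z_0$ and $t$. The two forms in this expression vanish at $\nu(t)$, and they are not proportional because $s'\notin\K s$. If $\theta\ne0$, we obtain $A(t,w)=0$, which is false. If $\theta=0$, then $z$ is one of the finitely many common zeros of $s$ and $s'$ over $x$, whereas the displayed form varies with $w$. This is again a contradiction.

\smallskip
All vertices are now isolated, so $\Phi=(\nu-\nu')^m$. Write $(pq)$ for the homogeneous difference of $\nu(z_p)$ and $\nu(z_q)$. Then
$$
P_2=k_{12}k_{34}(12)^m(34)^m-k_{13}k_{24}(13)^m(24)^m+k_{14}k_{23}(14)^m(23)^m.
$$

Suppose $m=1$, and fix general sites. Then $P_2=U\nu_0(a_1)+U'\nu_1(a_1)$, with $U,U'$ depending on $a_2,a_3,a_4$. If $U/U'$ is non-constant and $\C(U/U')$ is algebraically closed in $\C(a_2,a_3,a_4)$, then $P_2$ is irreducible in $a_1$, which is false. So $U/U'$ is constant, or is a function of degree at least two of another rational function. In either case some non-trivial combination of $U$ and $U'$ is zero or has a multiple factor.

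This combination has degree one in each $\nu(z_p)$. A multiple factor can therefore only lie over a branch value $\nu(z_p)=\text{const}$, say for $p=2$. Thus $P_2$ vanishes identically when $\nu(z_1)$ and $\nu(z_2)$ take certain values. Putting $\nu(z_3)=\nu(z_4)$ gives $k_{13}k_{24}=k_{14}k_{23}$, contrary to (i).

Hence $m\ge2$. Since $(12)(34)-(13)(24)+(14)(23)=0$, the Pfaffian $P_2$ is a binary form of degree $m$ in $(12)(34)$ and $(13)(24)$. Its roots have the same multiplicities as the factors of $P_2$ in $a_1$, namely $m$. So it is an $m$th power. For $m\ge3$ this is impossible, since the $m$th powers of four pairwise non-proportional linear forms are linearly independent. For $m=2$, the vanishing of the discriminant is (\ref{pluck}).
\end{proof}

\begin{lemma}\label{lem:edge}
If the graph consists of two vertices joined by an edge, without loops, then $A$ is of type (I).
\end{lemma}

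\begin{proof}
Here $s=g_1g_2$. Since $A=P_1$ is reducible, the curves $C_1(t)$ and $C_2(t)$ each depend rationally on $t$. Likewise $P_2$ has exactly two irreducible factors which involve $a_1$. Cyclic permutations of $z_2,z_3,z_4$ fix each of them.

\smallskip
\emph{Step 1.} There are no loops. So for general $z\in C_i(t)$, the curve $C_i(t)$ is one of $C_1(z),C_2(z)$. We claim that it is $C_i(z)$.

Suppose instead that $C_2(z)=C_1(t)$ for $z\in C_1(t)$. Then $z\mapsto C_2(z)$ is a pencil $\beta$, and
$$
C_2(t)=\{\beta=\beta(t)\},\qquad C_1(t)=\{\beta=p(t)\}
$$
for a non-constant function $p$ on $X$. By skew-symmetry, $s_t$ also vanishes where $p=\beta(t)$. If $p\notin\K$, this locus has a horizontal component, which must be a fibre of $\beta$. Then $p$ is a function of $\beta$, and the vertex $2$ is isolated. So $p\in\K$, and $A$ has a one-sided factor.

The general Schur complements of $A$ then have one too. Thus $P_2$ has a factor which involves $a_1$ but not $a_2$, hence none of $a_2,a_3,a_4$. Consequently $s_T$, for $T=(t,z_0,w)$, has a zero $z$ which depends only on the sites. Choose $z_0$ with $\beta(z_0)=\beta(t)$. Then $s(w)s_{z_0}(z)=s_{z_0}(w)s(z)$ for all $w$ over a given site. Since $s_{z_0}\notin\K s$, we get $s(z)=s_{z_0}(z)=0$. This holds for all values of $\beta(t)$, so $\beta(z)=p(t)$ and $\beta(z)=p(z_0)$. As the sites of $t$ and $z_0$ are independent, this is absurd.

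The claim follows. So $z\mapsto C_1(z)$ and $z\mapsto C_2(z)$ are distinct pencils $\alpha$ and $\beta$, and
$$
A(z_p,z_q)=k_{pq}\,(pq)\langle pq\rangle,
$$
where $(pq)$ and $\langle pq\rangle$ are the homogeneous differences of $\alpha$ and $\beta$. There is no one-sided factor. So $P_2$ is a product of two irreducible factors, each involving all four $a_p$.

\smallskip
\emph{Step 2.} Put
$$
X_1=(12)(34),\qquad X_2=-(13)(24),\qquad X_3=(14)(23),
$$
and define $X_l'$ in the same way from $\langle pq\rangle$. Then $\sum X_l=\sum X_l'=0$ and
$$
P_2=k_{12}k_{34}X_1X_1'-k_{13}k_{24}X_2X_2'+k_{14}k_{23}X_3X_3'.
$$
We show that one factor of $P_2$ is a linear form in the $X_l$.

On the locus $(12)=0$, Lemma~\ref{lem:graph}(1) shows that $P_2$ is $(13)(14)$ times an irreducible polynomial in $a_3,a_4$. So one of the two factors becomes $c\,(13)(24)$ there, with $c$ independent of $a_3,a_4$. It is the only factor which vanishes on $\alpha(z_1)=\alpha(z_2)=\alpha(z_3)$, and also the only one which vanishes on $\alpha(z_1)=\alpha(z_2)=\alpha(z_4)$. Hence we obtain the same factor $G$ from each of the six loci $(pq)=0$, and $G$ has the degree of $\alpha$ in every variable.

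Fix general sites. Then $c$ is a regular function on the reduced connected curve $(12)=0$ in $\PP^1\times\PP^1$, so it is constant. By degrees,
$$
G=c\,(13)(24)+(12)\,Q(a_3,a_4).
$$
On $(34)=0$ we have similarly $G=c'(13)(24)$. Imposing also $(12)=0$ gives $c=c'$. So $Q$ vanishes on $(34)=0$, and is a constant multiple of $(34)$. Thus $G$ is a linear form in the $X_l$.

In the same way one factor $H$ is a linear form in the $X_l'$. It differs from $G$, because it does not vanish on $\alpha(z_1)=\alpha(z_2)=\alpha(z_3)$. Now $P_2-GH$ is a bilinear form on the planes $\sum X_l=0$ and $\sum X_l'=0$. It vanishes at the six points $X_p=X_q'=0$, $p\ne q$, of $\PP^1\times\PP^1$, since all of them are attained. Hence it is the zero form. So $P_2$, as a bilinear form, has rank one, and this is (\ref{pluck}).
\end{proof}

\begin{lemma}\label{lem:ell}
If $|N(1)|=2$, then a general Schur complement $A_R$ with $|R|=2$ has the form in (II).
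\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graph}(3), the vertex $1$ is adjacent to every vertex, including itself. So $s=g_1g_2$ and $N(1)=\{1,2\}$. As before, the labels depend rationally on $t$. We use the following remark twice.
\begin{itemize}
\item[($*$)] If a non-constant rational map on $X$ takes the same value at $t$ and on $C_1(t)$, then it factors through a pencil $\psi$ of which the curves $C_1(t)$ are fibres.
\end{itemize}

\emph{Step 1: reduction to degree two.} Let $U_t=\K g_1+\K g_2$. For general $z\in C_1(t)$, Lemma~\ref{lem:graph}(1) shows that $s_z$ is a product of two elements of $U_t$. Thus $U_z=U_t$.

Suppose that $U_t$ depends on $t$. By ($*$), the first factors of $s_t$ and $s_z$ both lie in $\K\psi_0+\K\psi_1$. They are not proportional, since $1\sim1$. Hence $U_t=\K\psi_0+\K\psi_1$, a contradiction. So $U_t$ is constant. Taking the ratio of two of its basis elements as the new parameter $a$, we may assume $d=2$.

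\smallskip
\emph{Step 2: the discriminant.} Let $q$ be the discriminant of a quadratic form in $a$, and let $\langle\ ,\ \rangle$ be its polarization. For $t=(y,b)$ we have $q(s_t)=W(x;t)^2$, where $W$ is a form of degree two in $b$. By Lemma~\ref{lem:graph}(1), both $q(s_z)$ and $\langle s_t,s_z\rangle$ are constant multiples of $q(s_t)$ for $z\in C_1(t)$.

Suppose that the map $t\mapsto W(\,\cdot\,;t)\bmod\C^\times$ is non-constant, and apply ($*$). The pencil $\psi$ has degree one, and we take it as $a$. The map is then a function of $b$ of degree at most two. It has the same value at $b$ and at the value of $a$ on $C_1(t)$, and these two numbers differ because $1\sim1$. So in a suitable coordinate
$$
C_1(t)=\{a=-b\},\qquad W=c(y)\bigl(W_1(x)b^2+W_0(x)\bigr),\qquad W_0\ne0.
$$
Then $A=(a+b)H$ with $H$ skew-symmetric, and $W=\pm H(x,-b;y,b)$. Putting $b=0$, we find that the nonzero product $c(y)W_0(x)$ is skew-symmetric. This is impossible.

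Hence $W=w(x)\delta(t)$. After dividing $A$ by $w(x)w(y)$, we may assume that $q(s_t)=\delta(t)^2$ is independent of $x$. Moreover,
\begin{equation}\label{pair}
\langle s_t,s_z\rangle\ \text{ is independent of $x$ whenever } A(t,z)=0.
\end{equation}
This has been shown for $z\in C_1(t)$, and the same argument applies to $C_2(t)$ if $2\sim2$. If $2\not\sim2$ and $z\in C_2(t)$, then $s_t$ and $s_z$ have a common factor, so $\langle s_t,s_z\rangle^2=q(s_t)q(s_z)$.

A factor of $A$ of degree zero in $a$ divides $\delta(t)$, so by (ii) it has degree zero in $b$ also. Therefore, over general sites, the curve $A=0$ consists of the graphs of two M\"obius transformations. They meet over the zeros of $\delta$.

\smallskip
\emph{Step 3: $A$ has a pole along the diagonal.} For general $t$, the form $s_t$ has a pole at a general point $x^*$ of $Y$. Since $q(s_t)$ is constant, the leading coefficient at $x^*$ has a double root $a^*$. Put $t^*=(x^*,a^*)$. By (\ref{pair}), $s_z(t^*)=0$ for general $z$ on $C_1(t)$ or $C_2(t)$. So $s_{t^*}=hs_t$ with $h\in\K$. Here $h\ne0$ by (ii), and comparing discriminants shows that $h$ is constant. Thus $s_{t^*}$ has a pole at its own site.

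\smallskip
\emph{Step 4: a normal form.} Let $R=(t,z)$ with $z\in C_1(t)$. Two coprime binary quadratic forms span a space which is also spanned by two squares. By (\ref{iso}) and Lemma~\ref{lem:graph}(1), $P(R,v,v')$ is therefore a multiple of $\varphi(v)^2-\varphi(v')^2$ for a suitable choice of $\varphi$. The two graphs $\varphi(v)=\pm\varphi(v')$ meet at $(0,0)$ and $(\infty,\infty)$.

Steps 1--3 apply to $A_R$ for a general pair $R$ near $(t,z)$, and we now replace $A$ by this kernel. By continuity, over a small disc in $Y$, the form $\delta$ has two distinct roots, and both M\"obius transformations carry each root to the root with the same label. Move the roots to $0$ and $\infty$ by a substitution of determinant one. After multiplying $A$ by a constant, we have
$$
A=k_+a^2-2k_0ab+k_-b^2,\qquad k_0^2-k_+k_-=1,
$$
where $k_0(y,x)=-k_0(x,y)$ and $k_-(x,y)=-k_+(y,x)$. (The discriminant is constant because it is symmetric and independent of $x$.) By Step 3, the functions $k_0$ and $k_\pm$ have poles of the same order on the diagonal.

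Abbreviating $x_p$ to $p$, we compute
$$
\tfrac12\langle s_{z_1},s_{z_2}\rangle
=k_+(1,x)k_+(x,2)\,a_1^2-2k_0(1,x)k_0(x,2)\,a_1a_2+k_-(1,x)k_-(x,2)\,a_2^2.
$$
By (\ref{pair}), the $x$-derivative of this form is proportional to $A(z_1,z_2)$. With $\rho=k_+/k_0$, it follows that
\begin{equation}\label{fe}
\frac{k_0(1,x)k_0(x,2)}{k_0(1,2)}
\left(\frac{\rho(1,x)\rho(x,2)}{\rho(1,2)}-1\right)=c(1,2)
\end{equation}
is independent of $x$. We also have
\begin{equation}\label{prod}
\rho(1,2)\rho(2,1)=1-k_0(1,2)^{-2}.
\end{equation}

\emph{Step 5: solution of (\ref{fe}).} The equation reduces to one of the addition type studied in \cite{BC}; we solve it directly, shrinking the disc when necessary.

Letting $x\to x_1$ shows that $\rho=1$ on the diagonal. The substitution $a\to h(x)a$, followed by division by $h(x)h(y)$, multiplies $\rho$ by $h(x)/h(y)$. So we may assume $\rho=1+O((x-y)^2)$. The bracket in (\ref{fe}) then begins with $(x-x_1)\,\partial_1\log\rho(1,2)$. This term is not zero, since otherwise $\rho=1$, contrary to (\ref{prod}). Hence the pole of $k_0$ is simple. We choose the coordinate on the disc so that $k_0\sim1/(x-y)$.

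The limits $x\to x_1$ and $x\to x_2$ in (\ref{fe}) give
$$
c=-\partial_1\log\rho=\partial_2\log\rho.
$$
So $\rho$ is a function of $\tau=x-y$. By (\ref{prod}), so is $k_0$, which we now denote by $k(\tau)$, and $\rho=1-\tau^2/2+\cdots$. Equation (\ref{fe}) becomes
$$
k(\eta)k(\tau)\bigl(\rho(\eta)\rho(\tau)-\rho(\eta+\tau)\bigr)=-k(\eta+\tau)\rho'(\eta+\tau).
$$
The coefficient of $\eta$ gives $k\rho''+2k'\rho'=k\rho$. Thus $k_+$ and $k_-$ both satisfy
\begin{equation}\label{lame}
f''=Uf,\qquad U=k''/k+1.
\end{equation}

Their product $M=k^2-1$ satisfies $M'''=4UM'+2U'M$. The function $k^2$ satisfies the same equation with $U-1$ in place of $U$. Subtracting, we get $U'=2(k^2)'$. Hence
$$
k''=2k^3+3e_1k,\qquad (k')^2=k^4+3e_1k^2+\text{const}
$$
for a constant $e_1$. So $\wp=k^2+e_1$ is a Weierstrass function with $e_1$ as a root, and
$$
k=[\tau]_1/[\tau],\qquad U=2\wp+e_1+1.
$$

The Wronskian $\omega$ of $k_+$ and $k_-$ satisfies
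$$
\omega^2=(M')^2-2MM''+4UM^2,\qquad k_+'/k_+=(M'+\omega)/2M.
$$
So the pair $\{k_+,k_-\}$ is determined by (\ref{lame}), its product $M$, and the residues at $\tau=0$. If $\wp(u)=e_1+1$ for some $u$, Hermite's solutions of Lam\'e's equation \cite[Chap.~XXIII]{WW},
$$
k_\pm=\frac{[u\pm\tau]}{[u][\tau]}\,e^{\mp\zeta(u)\tau},
$$
have all these properties. Exchanging them amounts to changing the sign of $u$. The substitution $a\to e^{-\zeta(u)x}a$ in $E$ then gives the form in (II).

If $\wp$ omits the value $e_1+1$, then $\wp$ is degenerate and this value is a double root. This forces $k=\coth\tau$ and $k_\pm=1/\sinh\tau$. Then $A=(a-e^\tau b)(a-e^{-\tau}b)/\sinh\tau$, whose graph has no loops, contrary to $1\sim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If some vertex has two neighbours, Lemma~\ref{lem:ell} gives (II). If some vertex is isolated, Lemma~\ref{lem:isolated} applies. Otherwise every vertex has exactly one neighbour. Let $i\sim j$. For any other vertex $l$, Lemma~\ref{lem:graph}(3) gives $N(l)=\{i\}=\{j\}$, and then $i$ has two neighbours. So there is no other vertex. Moreover $i\ne j$, because $s$ is reducible. Hence Lemma~\ref{lem:edge} applies.

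It remains to pass from type (I) for general $A_R$ back to the original kernel $A$. Apart from fibres, $A$ and $A_R$ have the same polar curve $\lambda(x)=\lambda(y)$. So $\lambda$ may be taken independent of $R$. The kernel $(\lambda(x)-\lambda(y))A_R$ is symmetric, has rank at most four, and vanishes for $z=z'$. By (\ref{res}), the same is true of $(\lambda(x)-\lambda(y))A$.

Thus $(\lambda(x)-\lambda(y))A=B(\psi(z),\psi(z'))$, where $B$ is a nondegenerate symmetric form on $\C^r$, $r\le4$, and $\psi$ maps the irreducible surface $X$ to a spanning set of isotropic vectors. This forces $r=3$ or $r=4$. The standard parametrizations of a conic and of a quadric surface now give (I).
\end{proof}

\section{Rational case}

Let $[x]=x$ and $V=V(x;a)$. Let $V'$ be obtained from $V$ by replacing the column $a_ix_i^{n-1}$ with $a_ix_i^n$, and let $V''$ be obtained by replacing the column $x_i^{n-1}$ with $x_i^n$. By Laplace expansion,
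$$
\prod_{i<j}(x_i-x_j)\sum_{|I|=n}\frac{\prod_{i\in I}a_i}{\prod_{i\in I,\,j\notin I}(x_i-x_j)}=\pm V,
$$
with a sign depending only on $n$. Inserting $x_I$ or $x_{I^c}$ in the sum changes $V$ into $V'$ or $V''$. So Theorem~\ref{thm:id} reads
$$
\Pf\left((a_i-a_j)\Bigl(u\,\frac{a_i-a_j}{x_i-x_j}+a_i+a_j\Bigr)\right)
=\frac{u^{n-1}\,V\,(uV+V'-V'')}{\prod_{i<j}(x_i-x_j)}.
$$
The leading term in $u$ is the case $a=b$ of (\ref{vand}).

\section{Trigonometric case}

The proof in Section~2 is unaffected if $[x]$ and the $[x]_r$ are multiplied by a common factor $e^{cx^2}$. We may therefore take $[x]=\sinh x$, $[x]_1=\cosh x$ and $[x]_2=[x]_3=1$. Put $q=e^{2u}$, and write $x_i$ in place of $e^{2x_i}$. Then the Laplace expansion of Section~4 turns (\ref{main}) into
\begin{multline*}
\Pf\left(\frac{(a_i-a_j)\bigl(a_i(qx_i-x_j)+a_j(x_i-qx_j)\bigr)}{x_i-x_j}\right)\\
=\frac{(q-1)^{n-1}\,V(x;a)\,\bigl(q\,V(x;ax)-x_1\cdots x_{2n}\,V(x;a/x)\bigr)}{\prod_{i<j}(x_i-x_j)}.
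\end{multline*}
Here $ax$ and $a/x$ are taken componentwise. This identity interpolates between the cases $b=a/x$ and $b=ax$ of (\ref{vand}), which are recovered at $q=0$ and $q=\infty$.

\end{document}
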